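\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A Short Proof of Asymptotic Normality for\\ High Dimensional Estimating Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Neykov, Ning, Liu and Liu that the root of a projected high dimensional estimating equation is asymptotically normal. One inequality shows that the equation changes sign on an explicit interval, which is centered at the linear approximation of the root and is much shorter than the standard error. Existence, consistency and normality follow together. The proof needs no preliminary consistency theorem, and it uses the concentration conditions only at the true value of the parameter of interest. It also gives an explicit remainder bound, and the uniform version of the theorem is an immediate corollary.
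\end{abstract}

\section{Introduction}

Let $Z$ be a sample of size $n$, possibly dependent, and let $t(\beta)=t(Z,\beta)\in\RR^d$ be an estimating function for a parameter $\beta=(\theta,\gamma^T)^T\in\RR^d$. The scalar $\theta$ is of interest, $\gamma$ is a nuisance parameter, and $d$ may be much larger than $n$. Write $T(\beta)$ for the Jacobian of $t$, and let $e_1=(1,0,\ldots,0)$. \citet{NNLL}, henceforth NNLL, compute
\begin{align}
\hat\beta&=\arg\min\{\|\beta\|_1:\ \|t(\beta)\|_\infty\le\lambda\},\label{eq:beta}\\
\hat v&=\arg\min\{\|v\|_1:\ \|v^TT(\hat\beta)-e_1\|_\infty\le\lambda'\},\label{eq:v}
\end{align}
and estimate $\theta$ by a root $\tilde\theta$ of $\theta\mapsto\hat v^Tt(\theta,\hat\gamma)$, where $\hat\gamma$ is the nuisance part of $\hat\beta$. Their main theorem, titled ``Asymptotic Normality'', states that the studentized root converges in law to $N(0,1)$. The purpose of this note is to prove it more simply.

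\subsection{Related Methods}

The proof of NNLL follows the classical scheme of \citet[Lemma 5.10 and Theorem 5.41]{vdV} and has four stages. A lemma gives a law of large numbers for the projected equation near the true value, and a finer expansion at that value. A separate theorem deduces consistency from a sign condition on the population equation. A Taylor expansion evaluated at $\tilde\theta$ then gives the rate. Finally, division by the sample slope gives the limit law. We know of no later simplification of this proof.

The ideas we use instead have a long history. Locating a root by a sign change goes back at least to \citet{Cramer}, and \citet{Huber} obtained asymptotic normality from the sign of a monotone equation on the $n^{-1/2}$ scale. Closest to our argument is Lemma 2 of \citet{HP}. It traps the minimizer of a convex function near the minimizer of an approximation, and so yields consistency and normality together. We apply the same idea to a scalar equation that need not be monotone. \citet{Pinelis} brackets the maximum likelihood estimator between two explicit statistics to obtain Berry--Esseen bounds. More recently, \citet{TZ} localize an exact root near a surrogate root, and \citet{FGLL} use endpoint signs to show that an orthogonal score has a root.

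Another way to avoid a consistency theorem is the Newton--Kantorovich type inequality of \citet[Theorem 2.2]{Kuch}, which also covers vector equations. It rests on a fixed point argument and locates the root near a Newton iterate. In the present problem that iterate is a ratio of two random quantities, which would still have to be analyzed.

\subsection{Contributions}

Our contribution is to replace the four stages by a single inequality, evaluated at two explicit points. This removes the law of large numbers, the consistency theorem, the rate argument and the division by a random slope, together with the hypotheses that served only those steps. From NNLL we keep the H\"older bound on the effect of estimating the nuisance parameters, which we derive in full. The proof uses only one-variable calculus and Slutsky's lemma. The individual devices are classical, and what we add is their arrangement.

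\subsection{Organization of the Paper}

Section \ref{sec:main} states the theorem and compares its hypotheses with those of NNLL. Section \ref{sec:disc} is a brief discussion. Appendix \ref{app:unif} states the uniform version, Appendix \ref{app:proofs} contains the proofs, and Appendix \ref{app:ex} gives an example that settles how one hypothesis of NNLL must be read.

\subsection{Notation}

The true parameter is $\beta^*=(\theta^*,\gamma^{*T})^T$, and $\hat\beta_\theta=(\theta,\hat\gamma^T)^T$. We write $\Phi$ for the standard normal distribution function and $\rightsquigarrow$ for weak convergence. Limits are taken as $n\to\infty$. Except for the constants $C$ and $\rho$ below, every object in the model may depend on $n$, including $d$, $\beta^*$ and the law $\PP$ of the data.

\section{High Dimensional Estimating Equations}\label{sec:main}

As in NNLL, $t$ is twice differentiable in $\beta$, and $E_t$ and $E_T$ denote the limiting means of $t$ and $T$. The true parameter is a zero of $E_t$, and $v^{*T}$ is the first row of $E_T(\beta^*)^{-1}$. Thus
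\begin{equation}\label{eq:pop}
E_t(\beta^*)=0,\qquad v^{*T}E_T(\beta^*)=e_1 .
\end{equation}
Define
\[
S=v^{*T}t(\beta^*),\qquad g(u)=\hat v^Tt(\hat\beta_{\theta^*+u}),\quad u\in\RR .
\]
Throughout, $\tilde\theta$ is any estimator that satisfies $g(\tilde\theta-\theta^*)=0$ whenever $g$ has a root.

\subsection{Motivation and Informal Description}

Near the origin, $g(u)$ is close to the line $S+u$, whose root is $-S$. To use this approximation at $u=\tilde\theta-\theta^*$, one must first know that $\tilde\theta$ is close to $\theta^*$. We use it instead at $u=-S\pm\Delta$, two points that are small by construction. There the line takes the values $\pm\Delta$. If $\Delta$ exceeds the approximation error, then $g$ changes sign between the two points and the root is trapped.

\subsection{Main Results}

The assumptions carry the same names as in NNLL. Let $r_1,\ldots,r_5$ be positive deterministic sequences tending to zero, and let $L$ be the closed segment joining $\beta^*$ to $\hat\beta_{\theta^*}$.

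\begin{assumption}[Concentration]\label{a:conc}
With probability tending to one,
\begin{equation}\label{eq:conc}
\|t(\beta^*)\|_\infty\le r_1,\qquad |S|\le r_2,\qquad
\sup_{\beta\in L}\|\hat v^TT(\beta)-e_1\|_\infty\le r_3 .
\end{equation}
\end{assumption}

NNLL impose three concentration bounds at every $\theta$ in a neighborhood of $\theta^*$. By \eqref{eq:pop}, the bounds \eqref{eq:conc} are exactly their case $\theta=\theta^*$.

\begin{assumption}[$L_1$ Consistency]\label{a:l1}
With probability tending to one,
\begin{equation}\label{eq:l1}
\|\hat\beta-\beta^*\|_1\le r_4,\qquad \|\hat v-v^*\|_1\le r_5 .
\end{equation}
\end{assumption}

\begin{assumption}[CLT]\label{a:clt}
There are a constant $C>0$ and a deterministic $\sigma>0$ with $\sigma^2\ge C$ such that $\sqrt n\,S/\sigma\rightsquigarrow N(0,1)$.
\end{assumption}

In NNLL, $\sigma^2=v^{*T}\Sigma v^*$, where $\Sigma$ is the limiting covariance of $\sqrt n\,t(\beta^*)$. No upper bound on $\sigma$ is assumed, there or here.

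\begin{assumption}[Bounded Jacobian Derivative]\label{a:jac}
There are a constant $\rho>0$ and a random variable $\psi=O_p(1)$ such that
\[
\Big|v^T\frac{\partial^2}{\partial\theta^2}t(\beta)\Big|\le\psi
\qquad\text{whenever } \|v-v^*\|_1<\rho \text{ and } \|\beta-\beta^*\|_1<\rho .
\]
\end{assumption}

NNLL write $\EE\psi<\infty$, and their proof uses this in the form $\psi=O_p(1)$. That step is Markov's inequality when the bound on $\EE\psi$ is uniform in $n$. Appendix \ref{app:ex} shows that the theorem would be false if $\EE\psi$ were merely finite for each $n$.

\begin{assumption}[Scaling]\label{a:scale}
$\sqrt n\,(r_1r_5+r_3r_4)\to0$.
\end{assumption}

Requiring the rates to be positive costs nothing, since adding $1/n$ to each of them preserves all five assumptions.

\begin{theorem}[Asymptotic Normality]\label{thm:main}
Let Assumptions \ref{a:conc}--\ref{a:scale} hold, and suppose that $g$ has a single root or is non-decreasing. Then, with probability tending to one, $g$ has a root and
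\begin{equation}\label{eq:bound}
|\tilde\theta-\theta^*+S|<\Delta,\qquad\text{where}\quad
\Delta=2\big(r_1r_5+r_3r_4+r_3|S|+\psi S^2\big).
\end{equation}
If in addition $\hat\sigma/\sigma\to1$ in probability, then for every $x\in\RR$,
\[
\PP(\hat U_n\le x)\to\Phi(x),\qquad\text{where}\quad
\hat U_n=\sqrt n\,(\tilde\theta-\theta^*)/\hat\sigma .
\]
\end{theorem}

The proof is in Appendix \ref{app:proofs}. In particular, the interval $\tilde\theta\pm\Phi^{-1}(1-\alpha/2)\,\hat\sigma/\sqrt n$ has asymptotic coverage $1-\alpha$.

\begin{remark}
Theorem \ref{thm:main} contains the main theorem of NNLL. Their hypotheses imply Assumptions \ref{a:conc}--\ref{a:scale}, as explained above, and the alternative on $g$ is theirs. Since $\sigma^2\ge C$, consistency in the sense $\hat\sigma^2-\sigma^2=o_p(1)$ implies $\hat\sigma/\sigma\to1$ in probability. We do not need the following hypotheses of theirs:
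\begin{itemize}
\item[(i)] concentration at any $\theta\ne\theta^*$;
\item[(ii)] the bounds on $E_t$ and $v^{*T}E_T$ over a neighborhood of $\theta^*$;
\item[(iii)] opposite signs of $v^{*T}E_t(\theta^*\pm\epsilon,\gamma^*)$ for every $\epsilon>0$;
\item[(iv)] uniqueness of the zero of $E_t$.
\end{itemize}
\end{remark}

\section{Discussion}\label{sec:disc}

Bound \eqref{eq:bound} also gives a rate for the remainder. Suppose that $\sigma$ is bounded, that $r_1$ and $r_3$ are of order $\sqrt{\log d/n}$, and that $r_4$ and $r_5$ are of order $s\sqrt{\log d/n}$ for a sparsity level $s\ge1$, as is typical for \eqref{eq:beta} and \eqref{eq:v}. Then $\tilde\theta-\theta^*=-S+O_p(s\log d/n)$.

This note concerns the general normality theorem. Verifying its assumptions in a particular model is a separate task, which NNLL carry out for several examples. Their stand-alone consistency theorem, which does not assume Assumptions \ref{a:clt}--\ref{a:scale}, is neither used nor reproved here. Under the hypotheses of Theorem \ref{thm:main}, consistency is immediate from \eqref{eq:bound}.

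\appendix

\section{Uniformly Valid Confidence Intervals}\label{app:unif}

Let $\mathcal P_n$ be a family of laws for the data, each with its own $\beta^*$, $v^*$ and $\sigma$.

\begin{corollary}\label{cor:unif}
Suppose that the hypotheses of Theorem \ref{thm:main} hold uniformly over $\PP\in\mathcal P_n$, in the following sense. The quantities $r_1,\ldots,r_5$, $C$ and $\rho$ are common to all the laws, and $\sup_n\sup_{\PP}\EE\psi<\infty$. Moreover, uniformly in $\PP$, the probability of \eqref{eq:conc} and \eqref{eq:l1} tends to one, $\hat\sigma/\sigma\to1$ in probability, and $\PP(\sqrt nS/\sigma\le x)\to\Phi(x)$ for each $x$. Then
\[
\sup_{\PP\in\mathcal P_n}\ \sup_{x\in\RR}\ |\PP(\hat U_n\le x)-\Phi(x)|\to0 .
\]
\end{corollary}

Taking the laws whose parameter has at most $s^*$ nonzero entries gives the uniform theorem in the supplement of NNLL. (Their uniform $L_1$ consistency assumption is printed with a supremum over the parameter space. Their proof uses the infimum, as we do.)

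\section{Proofs of the General Theory}\label{app:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\Delta>0$. Since $S=o_p(1)$ and $\psi=O_p(1)$, we also have $\Delta=o_p(1)$. Hence, with probability tending to one, \eqref{eq:conc} and \eqref{eq:l1} hold together with
\begin{equation}\label{eq:small}
r_5<\rho,\qquad r_4+|S|+\Delta<\rho,\qquad r_3+\psi\Delta<\tfrac12 .
\end{equation}
Work on this event, and let $|u|\le|S|+\Delta$. Apply Taylor's formula to $g$ at $0$, and the mean value theorem to the scalar function $\hat v^Tt$ along $L$. Since $e_1(\hat\beta_{\theta^*}-\beta^*)=0$, there are $\bar\beta\in L$ and $|\xi|\le|u|$ such that
\begin{align*}
g(u)-(S+u)={}&(\hat v-v^*)^Tt(\beta^*)+\big(\hat v^TT(\bar\beta)-e_1\big)(\hat\beta_{\theta^*}-\beta^*)\\
&+(g'(0)-1)\,u+\tfrac12g''(\xi)\,u^2 .
\end{align*}
By H\"older's inequality, the first two terms are at most $r_1r_5$ and $r_3r_4$ in absolute value. The number $g'(0)-1$ is the first entry of $\hat v^TT(\hat\beta_{\theta^*})-e_1$, so $|g'(0)-1|\le r_3$. By \eqref{eq:small}, Assumption \ref{a:jac} applies to $\hat v$ and $\hat\beta_{\theta^*+\xi}$, so $|g''(\xi)|\le\psi$. As $u^2/2\le S^2+\Delta^2$, we obtain
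\begin{align*}
|g(u)-(S+u)|&\le r_1r_5+r_3r_4+r_3(|S|+\Delta)+\psi(S^2+\Delta^2)\\
&=\big(\tfrac12+r_3+\psi\Delta\big)\Delta<\Delta .
\end{align*}
Taking $u=-S\pm\Delta$ gives
\[
g(-S-\Delta)<0<g(-S+\Delta).
\]
The continuous function $g$ therefore has a root strictly between these two points. It has no root elsewhere, because it has a single root or is non-decreasing. This proves \eqref{eq:bound}.

Finally, by Assumptions \ref{a:clt} and \ref{a:scale},
\[
\frac{\sqrt n\,\Delta}{2\sigma}
=\frac{\sqrt n\,(r_1r_5+r_3r_4)}{\sigma}+\big(r_3+\psi|S|\big)\frac{\sqrt n\,|S|}{\sigma}
=o(1)+o_p(1)\,O_p(1).
\]
Thus $\hat U_n=(\sigma/\hat\sigma)\big(-\sqrt nS/\sigma+o_p(1)\big)\rightsquigarrow N(0,1)$ by Slutsky's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unif}]
We use the standard reduction to sequences of laws, as in \citet[Proposition 1]{CHS}. Choose $\PP_n\in\mathcal P_n$ attaining the outer supremum to within $1/n$. Theorem \ref{thm:main} allows the law to depend on $n$, so $\hat U_n\rightsquigarrow N(0,1)$ under $\PP_n$. Weak convergence to a continuous distribution function implies uniform convergence of the distribution functions \citep[Lemma 2.11]{vdV}, which gives the claim.
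\end{proof}

\section{An Example Concerning the Jacobian Derivative}\label{app:ex}

This appendix is not used in the proofs. It shows that the condition $\EE\psi<\infty$ of NNLL cannot be read separately for each $n$.

Let $\bar Z$ be the mean of $n$ independent $N(0,1)$ variables. Choose a smooth, strictly increasing $H$ with $H(x)=x$ for $x\notin(1,2)$ and $H(3/2)\ne3/2$. Set $\beta^*=0$ and
\[
t(\beta)=\big(n^{-1/2}H(\sqrt n\,\theta)-\bar Z,\ \gamma^T\big)^T .
\]
For each fixed $\theta$ and all large $n$ we have $\sqrt n\,\theta\notin[1,2]$, so $t(\beta)=\beta-\bar Ze_1^T$ and $T(\beta)=I$. Hence $E_t(\beta)=\beta$, $E_T=I$, $v^*=e_1^T$, $S=-\bar Z$ and $\sigma=1$.

Take $\lambda=n^{-1/3}$ and $\lambda'=1/n$. On the event $|\bar Z|\le n^{-1/3}$, whose probability tends to one, \eqref{eq:beta} and \eqref{eq:v} give $\hat\beta=0$ and $\hat v=(1-1/n)e_1^T$, and $g$ is increasing. The concentration bounds of NNLL hold at every fixed $\theta\in(-1,1)$ with $r_1=r_2=n^{-1/3}$ and $r_3=1/n$. Their remaining hypotheses hold with $r_4=r_5=1/n$, $\rho=1$, $\hat\sigma=1$ and $\psi=2\sqrt n\,\sup|H''|$, which is finite for each $n$. However, $H(\sqrt n\,\tilde\theta)=\sqrt n\,\bar Z$, so
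\[
\PP(\hat U_n\le3/2)\to\Phi\big(H(3/2)\big)\ne\Phi(3/2).
\]

\end{document}
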